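\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\Fix}{\operatorname{Fix}(\tau)}
\newcommand{\Nt}{N^{\partial,\mathrm{trop}}}
\newcommand{\qd}{q^{1/2}-q^{-1/2}}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
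\newtheorem{expl}[theo]{Example}

\begin{document}

\title{Refined Toric Counts with Arbitrary Complex Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T.~Blomme computed Mikhalkin's refined count of real rational curves through real and complex points on the boundary of a toric surface, assuming that the degree consists of primitive vectors and that some point is real. We remove both assumptions. As long as two real points remain, replacing a real point by a conjugate pair of contact order $l$ divides the count by $q^{l/2}-q^{-l/2}$. With fewer real points the count is never invariant, and we determine it for every generic configuration: the same rule gives a rational function, whose expansions at $q=\infty$ and $q=0$ count the curves of positive and of negative log-area. We also prove the formula in every genus $g\geqslant1$, for any number of real boundary points, provided that the $g$ interior constraints are spread out. This last proviso cannot be dropped.
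\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Enumeration of real curves with fixed boundary points}

The correspondence theorem of G.~Mikhalkin \cite{M1} computes numbers of complex curves in toric surfaces, as well as Welschinger invariants \cite{W}, by counting tropical curves. F.~Block and L.~G\"ottsche \cite{BG} merged the two multiplicities into a Laurent polynomial, which still gives a tropical invariant \cite{IM}. Mikhalkin \cite{M2} then found this polynomial in real geometry. He counted oriented real rational curves through fixed points of the toric boundary, with a sign and according to their \emph{quantum index}, a discrete quantity extracted from the area of the amoeba. For real points he obtained the numerator of the refined tropical invariant $\Nt$.

Complex points were treated by T.~Blomme \cite{B1,B2}. Let $\Delta_0$ be a degree made of $m_0$ primitive vectors. Take a configuration containing $|s|$ conjugate pairs, and let $\Delta_0(s)$ be obtained by adding up the two vectors of each pair.

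\begin{theom}[Blomme \cite{B2}]
If at least one point of the configuration is real, the refined count equals
$$2^{|s|}\,\frac{(\qd)^{m_0-2-|s|}}{(q-q^{-1})^{|s|}}\,\Nt_{\Delta_0(s)}.$$
\end{theom}

Blomme later gave a version in higher dimension \cite{B3}, again with primitive vectors and a real point. I.~Itenberg and E.~Shustin \cite{IS1,IS2} allowed all even contact orders when every boundary point is real. In that setting they also found invariants in genus $1$ and $2$, counting curves with branches in distinct quadrants. E.~Shustin and U.~Sinichkin \cite{SS} proved that an unrefined signed count with conjugate pairs on the boundary is invariant in any genus, for configurations whose reduced tropicalization is generic.

\subsection{Quantum indices and the refined count}

As in \cite{M2,B3,IS2}, we work with curves whose real part stays in the positive quadrant. Let $\Delta=(n_1,\dots,n_m)$ be any family of non-zero lattice vectors that has sum zero and spans the plane, and let $l_i$ be the lattice length of $n_i$. Choose a subset $J$ of the indices and put $r=m-|J|$. We count real curves $C$ of genus $g$, equipped with a half $S$ of $C\setminus\RR C$, such that
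\begin{itemize}
\item[-] for $i\notin J$, the curve has contact of order $2l_i$ with the toric divisor of $n_i$ at a fixed real point;
\item[-] for $j\in J$, the half $S$ has contact of order $l_j$ with the divisor of $n_j$ at a fixed point of argument $2\pi\theta_j$, where $0<\theta_j<1$;
\item[-] the real part passes through $g$ fixed points of the open quadrant.
\end{itemize}
Put $\Theta=\sum_{j\in J}l_j(\theta_j-\frac12)$. The normalized log-area of $S$ equals $k+\Theta$, where $k\in\frac12\ZZ$ is the quantum index. Let $R_k$ be the signed number of solutions of index $k$. After squaring the coordinates, Blomme's problem is the case $g=0$, $r\geqslant2$, with $l_i=1$ at the real points and $l_j=2$ at the complex ones (Remark \ref{rem compare}).

\subsection{Results}

Consider the rational function
\begin{equation}\label{eq F}
F_J(q)=2^g\,\frac{(\qd)^{m+2g-2}}{\prod_{j\in J}(q^{l_j/2}-q^{-l_j/2})}\;\Nt_{g,\Delta}(q).
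\end{equation}

\begin{theom}[\ref{thm rational}]
Let $g=0$ and let the configuration be generic. If $r\geqslant2$, then $\sum_kR_kq^k=F_J$. If $r\leqslant1$, then $R_k$ is the coefficient of $q^k$ in the expansion of $F_J$ at $q=\infty$ when $k+\Theta>0$, and in its expansion at $q=0$ when $k+\Theta<0$.
\end{theom}

This settles the rational case for all $\Delta$ and $J$. In particular, the count is invariant if and only if $r\geqslant2$ (Corollary \ref{cor invariance}). We also get lower bounds for the number of real rational curves through configurations with no real point (Corollary \ref{cor primitive}).

\begin{theom}[\ref{thm genus}]
Let $g\geqslant1$ and $r\geqslant0$. For every generic boundary configuration, $\sum_kR_kq^k=F_J$ as soon as the $g$ interior points are generic and sufficiently spread out.
\end{theom}

The boundary points need not be close to a tropical limit. For arbitrary interior points, however, the statement is false already in genus one (Proposition \ref{prop counter}).

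The proof in \cite{B2} lifts real tropical curves and solves local problems at vertices of valence up to five. We proceed differently, by turning one complex point around its toric divisor. The log-area varies linearly during this motion, and a full turn shifts the quantum index by $l_j$. Solutions are lost or gained in only two ways. Either the point meets its conjugate, which gives a solution of the problem with one more real point, or the log-area vanishes, which matters only if $g=0$ and $r\leqslant1$. This yields a difference equation, and $F_J$ solves it.

Several ingredients come from earlier work. The sign and the computation for real points at the tropical limit are Mikhalkin's \cite{M1,M2}. The shift $\Theta$, and the idea of reading signs as local degrees, are Blomme's \cite{B2,B3}. His ``tangent ellipse problem'' in \cite{B2} is an instance of the case $m=3$, $r=1$, and it already displays a dependence on the arguments. Collisions of conjugate constraints go back to \cite{W}, and real tangencies are deformed into conjugate points in \cite{IS3} in order to compute the quantum index.

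Section \ref{sec curves} describes the curves and their tropical limits, and Section \ref{sec index} their index and sign. The results are stated in Section \ref{sec statement}. Section \ref{sec ev} shows that the counts are degrees of proper maps, and Section \ref{sec proof} computes these degrees.

\section{Real curves and their tropical limits}\label{sec curves}

\subsection{Oriented real curves}

Let $N$ be a lattice of rank two, $\omega$ a generator of $\Lambda^2N^*$, and $T=N\otimes\CC^*$. We write $\log=\Log+\ii\arg$. Fix $g\geqslant0$ and a family $\Delta=(n_1,\dots,n_m)$ of non-zero vectors of $N$ that has sum zero and spans $N_\RR$. Thus $m\geqslant3$. Write $n_i=l_iv_i$ with $v_i$ primitive and $l_i>0$. For $J\subset\{1,\dots,m\}$ put $r=m-|J|$. We call $J$ \emph{exceptional} if $g=0$ and $r\leqslant1$.

\begin{defi}
A \emph{curve of type $J$} consists of
\begin{itemize}
\item[-] a smooth compact connected real curve $C$ of genus $g$ with $C\setminus\RR C$ disconnected, and a component $S$ of $C\setminus\RR C$, which orients $\RR C$ as its boundary;
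\item[-] distinct points $a_i\in\RR C$ ($i\notin J$), $a_j\in S$ ($j\in J$) and $y_1,\dots,y_g\in\RR C$;
\item[-] a real rational map $f:C\dashrightarrow T$ with divisor $\sum_{i=1}^m n_i(a_i+\overline{a_i})$, sending the real points of its domain to $N\otimes\RR_{>0}$.
\end{itemize}
\end{defi}

The $a_i$ and $\overline{a_i}$ are the \emph{punctures}. They form a reduced divisor $P$ of degree $2m-r\geqslant3$. The $y_\alpha$ are the \emph{marked points}. Let $\M_J$ be the space of isomorphism classes of curves of type $J$. Such a curve has no non-trivial automorphism. This is clear for $g=0$, and otherwise an automorphism has finite order and positive derivative at $y_1$.

\subsection{Moments}

The holomorphic $2$-form defined by $\omega$ on $T$ vanishes on $C$. Taking real parts gives $(\Log f)^*\omega=(\arg f)^*\omega$. Taking imaginary parts shows that the $1$-form $\frac1{2\pi}\omega(d\arg f,\Log f)$ is closed. Its integral along a loop is the \emph{moment} of the loop.

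The function $\omega(v_i,\log f)$ is holomorphic near $a_i$, and its exponential is the coordinate on the toric divisor of $n_i$. We write its value at $a_i$ as
$$\mu_i/l_i+2\pi\ii\,\theta_i,\qquad \mu_i\in\RR,\quad\theta_i\in\RR/\ZZ,$$
so that $\theta_i=0$ for $i\notin J$. A small loop around a puncture has moment $2\mu_i$ if the puncture is real, and $\mu_i$ otherwise. Hence the Menelaus condition $\sum\mu_i=0$ holds. Put $x_\alpha=\Log f(y_\alpha)$ and
$$p=(\mu,x)\in\V=\Big\{\mu\in\RR^m:\sum\mu_i=0\Big\}\times N_\RR^g.$$
The \emph{evaluation map} is $\ev=(p,\theta):\M_J\to X_J=\V\times(\RR/\ZZ)^J$.

\subsection{Tropicalization}\label{sec trop}

Take a sequence in $\M_J$. We pass to subsequences freely, and the symbols $O$ and $o$ refer to the sequence. The pointed curves converge to a real stable curve. Its dual graph $\Gamma$ has an involution $\tau$, and an \emph{end} for each puncture. Vertices and edges in the fixed locus $\Fix$ are called \emph{real}. The neck converging to the node of an edge $e$ has an equation $zz'=t_e$, and $\ell_e=-\log|t_e|$ tends to infinity.

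A coordinate of $f$ has degree at most some $d$ depending on $\Delta$. So the image of a local branch of its logarithm contains no disc of radius larger than $\pi d$. By Bloch's theorem, $d\log f$ is bounded away from the nodes and punctures. It therefore converges to a stable differential with simple poles at the punctures. Let $u_e\in N$ be the residue of the limit at the half-edge $e$, called its \emph{slope}. On the corresponding neck we have
\begin{equation}\label{eq neck}
d\log f=\big(u_e+O(|z|+|z'|)\big)\,dz/z .
\end{equation}

For each vertex $w$ choose a point $o_w$ converging to a general point of the component $C_w$, taking conjugate points for exchanged vertices. Put $h_w=\Log f(o_w)$. Then $f/f(o_w)$ converges to a rational map $f_w:C_w\dashrightarrow T$ of bounded degree, so the slopes lie in a finite set. The vertex $w$ is \emph{flat} if its slopes are collinear. In that case $f_w$ takes values in a one-dimensional subtorus.

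Let $\mu_e$ be the moment of a small loop around the special point $e$. Slopes and moments are $\tau$-invariant, are opposite on the two halves of an edge, and sum to zero at each vertex. For a half-edge $e$ at $w$, leading to $w'$ if it is not an end, we get
\begin{align}
h_{w'}-h_w&=-\ell_eu_e+O(1),\label{eq edge}\\
\mu_e&=\omega(u_e,h_w)+O(1).\label{eq moment}
\end{align}
The error in \eqref{eq moment} tends to the moment of the same loop for $f_w$. It is thus $o(1)$ if $u_e=0$ or if $w$ is flat.

An edge reversed by $\tau$ has slope and moment zero. Let $G$ be the graph $\Gamma/\tau$ without the images of these edges. We give each half-edge of $G$ the sum of the slopes, and of the moments, of its preimages. Then $G$ is connected and balanced, \eqref{eq moment} still holds, and the $i$th end has slope $2n_i$ and moment $2\mu_i$. Marked points are not counted in the valence of a vertex.

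Let $E$ be the vector space of families $(h_w)$, indexed by the vertices of $G$, such that $h_{w'}-h_w\in\RR u_e$ for every edge. An element of $E$ defines a \emph{flow} $e\mapsto\omega(u_e,h_w)$, which satisfies Kirchhoff's law. It also defines a point of $\V$, namely half the flow through each end and the position of each marked vertex. This gives a linear map $\ev_G:E\to\V$. On the subspace $E_0=\{\mu=0\}$ the flows are cycles, so we have a map $E_0\to H_1(G,\RR)$.

\subsection{Walls}\label{sec walls}

For a set $I$ of indices put $n_I=\sum_{I}n_i$ and $\mu_I=\sum_I\mu_i$. Let $\LL_0$ consist of the following non-zero linear forms on $\V$:
\begin{itemize}
\item[-] $\mu_I$, for each non-empty proper subset $I$ with $n_I=0$;
\item[-] $\mu_{I'}-b\mu_I$, for disjoint non-empty subsets $I,I'$ whose union is proper and which satisfy $n_{I'}=b\,n_I\neq0$.
\end{itemize}

Only finitely many graphs $G$ with slopes and marked points occur, all $J$ taken together. Suppose that the map $x:E_0\to N_\RR^g$ of such a graph is not onto. Then we choose a linear form on $\V$ that vanishes on $\ev_G(E)$ but not on $\{0\}\times N_\RR^g$. Let $\LL_1$ be the set of these forms, which is empty if $g=0$. Put
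$$\mathcal H=\bigcup_{\lambda\in\LL_1}\{x\in N_\RR^g:\lambda(0,x)=0\}.$$
This is a finite union of linear hyperplanes, depending only on $g$ and $\Delta$.

\section{Quantum indices and signs of real curves}\label{sec index}

\subsection{The quantum index}

The \emph{log-area} of a curve of type $J$ is $\A=\frac1{4\pi^2}\int_S(\Log f)^*\omega$. The next statement and its proof are those of \cite{M2,B2}, with contact orders inserted.

\begin{prop}\label{prop index}
For any real lifts of the $\theta_j$, one has $\A-\sum_{j\in J}l_j(\theta_j-\frac12)\in\frac12\ZZ$.
\end{prop}

\begin{proof}
The chain $\frac1{2\pi}\arg f:S\to N_\RR/N$ has area $\A$. Its boundary consists of closed geodesics through $0$ and, for each $j\in J$, the geodesic $\omega(v_j,\cdot)=\theta_j$ with class $-n_j$. Sliding the latter from level $\frac12$ to level $\theta_j$ sweeps a cylinder of area $l_j(\theta_j-\frac12)$. After subtracting these cylinders, every boundary geodesic contains a $2$-torsion point. The chain then projects to a cycle in the quotient by $\pm\mathrm{id}$, which is a sphere of area $\frac12$.
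\end{proof}

If $\theta_j\neq0$ for all $j\in J$, we take the lifts in $(0,1)$ and put $\Theta=\sum_J l_j(\theta_j-\frac12)$. The \emph{quantum index} is $k=\A-\Theta$.

\begin{lem}[cf. \cite{M2,B2}]\label{lem area}
In the situation of Section \ref{sec trop}, $\A$ tends to the sum of the log-areas of the halves of the real non-flat components. In particular $\A$ is continuous and bounded on $\M_J$.
\end{lem}

\begin{proof}
By \eqref{eq neck}, the area form on a neck is $O(|z|+|z'|)$ times that of the flat cylinder, and likewise near a puncture. So the integral converges to the integral over the limit of $S$. The form vanishes on flat components. A whole component contributes zero, because $\Log f_w$ is proper and not surjective, and so has degree zero. Finally, every sequence has a subsequence of this kind, whence the bound.
\end{proof}

\subsection{The sign}

We call a curve \emph{immersed} if $d\log f$ has no zero. Let $\Rot$ be the degree of its logarithmic Gauss map $\RR C\to\mathbb P(N_\RR)$, the target being oriented by $\omega$. The tangent vector is reversed at each real puncture, so $\Rot\equiv r \pmod 2$. We set
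$$\sigma=(-1)^{(\Rot+r+2g-2)/2}.$$
This is Mikhalkin's sign, up to a factor that is the same for all curves of a given type.

\begin{expl}[\cite{M2}]\label{ex line}
Let $g=0$ and $m=r=3$. Then $f$ is the image of a line by a monomial map of determinant $\pm4\omega(n_1,n_2)$, followed by a translation. A half of a line projects bijectively onto its amoeba, which has area $\pi^2/2$ and three concave sides. The two orientations therefore have
$$k=\tfrac{\eta}{2}|\omega(n_1,n_2)|,\qquad \Rot=-\eta,\qquad\sigma=\eta,\qquad\text{for }\eta=\pm1.$$
\end{expl}

\section{Enumerative problems and refined curve counting}\label{sec statement}

\subsection{Tropical problem}

Fix a generic $(\mu,x)\in\V$. Consider the trivalent parametrized tropical curves of genus $g$ and degree $\Delta$ that pass through $x_1,\dots,x_g$ and whose $i$th end lies on the line $\omega(n_i,\cdot)=\mu_i$. They have $m+2g-2$ vertices. Let $m_w$ be the absolute value of $\omega$ on two of the slopes at the vertex $w$, and put
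$$\Nt_{g,\Delta}(q)=\sum\prod_w\frac{q^{m_w/2}-q^{-m_w/2}}{\qd},$$
where the sum runs over these curves. We use the following known result.

\begin{theo}[{\cite[Theorem 6]{Bou}}; see also \cite{IM}, and \cite{B4} for $g=0$]
The Laurent polynomial $\Nt_{g,\Delta}$ is the same for all generic $(\mu,x)$.
\end{theo}

\subsection{Classical problem}

A \emph{configuration} is a point $\PP=(\mu,x,\theta)\in\V\times(0,1)^J$. It is \emph{generic} if no form of $\LL_0$ vanishes at $\mu$, if all curves in $\ev^{-1}(\PP)$ are immersed, and, when $J$ is exceptional, if $2\Theta\notin\ZZ$. By Lemma \ref{lem bad} below, this excludes a subset of positive codimension. We put
$$R_k(\PP)=\sum_{\substack{f\in\ev^{-1}(\PP)\\ \text{of index }k}}\sigma(f),\qquad R(\PP)=\sum_{k\in\frac12\ZZ}R_k(\PP)\,q^k.$$
Finiteness of these sums is part of the statements below.

\subsection{Statement of the results}

Let $F_J$ be given by \eqref{eq F}. Let $F^+_{J,k}$ and $F^-_{J,k}$ be the coefficients of $q^k$ in its expansions in decreasing and in increasing powers of $q^{1/2}$ respectively.

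\begin{theo}\label{thm rational}
Let $g=0$ and let $\PP$ be generic.
\begin{enumerate}
\item If $r\geqslant2$, then $R(\PP)=F_J$.
\item If $r\leqslant1$, then $R_k(\PP)=F^+_{J,k}$ for $k+\Theta>0$, and $R_k(\PP)=F^-_{J,k}$ for $k+\Theta<0$.
\end{enumerate}
\end{theo}

\begin{theo}\label{thm genus}
Let $g\geqslant1$, and assume that no form of $\LL_0$ vanishes at $\mu$. There is a constant $c(\mu)$ such that $R(\PP)=F_J$ for every $J$ and every generic $\PP=(\mu,x,\theta)$ with $\operatorname{dist}(x,\mathcal H)>c(\mu)$.
\end{theo}

\begin{rem}\label{rem compare}
Squaring maps the curves counted in \cite{B2} four-to-one onto our curves for $\Delta=\Delta_0(s)$, where $J$ is the set of doubled vectors. It preserves the quantum index, and the factor $4$ is divided out in \cite{B2}. Either point of each conjugate pair may lie in $S$. So, up to the global normalization of the sign, the count of \cite{B2} is a sum of $2^{|s|}$ of our counts, all with $l_j=2$. A primitive vector is not a sum of even vectors, so $r\neq1$ there. Hence Theorem \ref{thm rational}(1) contains Blomme's theorem, and (2) covers the case $r=0$ that it leaves out.
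\end{rem}

\begin{expl}
Let $\Delta$ be the degree of a line and $g=r=0$. Then $F_J=(\qd)^{-2}$, with expansions $q^{\mp1}+2q^{\mp2}+\cdots$. The theorem gives $R=q$ if $\sum\theta_j<\frac12$, $R=q^{-1}$ if $\sum\theta_j>\frac52$, and $R=0$ otherwise. This agrees with a classical fact: for angles in $(0,\pi)$, the conic
$$X^2+Y^2+Z^2=2YZ\cos\alpha+2ZX\cos\beta+2XY\cos\gamma$$
has an oval in the positive quadrant exactly when $\alpha+\beta+\gamma<\pi$.
\end{expl}

\section{Orientation and properness of the evaluation map}\label{sec ev}

\subsection{Deformations and orientation}

Let $D$ be the divisor of zeros of $d\log f$, and let $\NN$ be the cokernel of $d\log f:T_C(-P)\to N\otimes\OO_C$. First order deformations of $(C,P,f)$ are given by $H^0(\NN)$, and obstructions lie in $H^1(\NN)$. The map
$$\kappa:\NN\to K_C(P),\qquad\xi\mapsto\omega(\xi,d\log f)$$
has torsion kernel and image $K_C(P-D)$. If $\deg D\leqslant1$, it follows that $H^1(\NN)=0$. Near such a curve, $\M_J$ is a real analytic manifold of dimension $(g-1+\deg P)+g=\dim X_J$.

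The form $\kappa(\xi)$ computes the differential of $\ev$. Up to non-zero constants, its residues are the variations of $\mu_i/l_i+2\pi\ii\theta_i$. If $y_\alpha\notin D$, its value at $y_\alpha$ gives the variation of $x_\alpha$ modulo the tangent direction, and moving $y_\alpha$ accounts for that direction.

\begin{lem}\label{lem bad}
For $d=1,2$, the closure $B_d\subset X_J$ of the image of $\{\deg D\geqslant d\}$ has codimension at least $d$.
\end{lem}

\begin{proof}
After exponentiating the coordinates of $X_J$, all sets and maps involved are semialgebraic. So it is enough to bound the rank of $\ev$ on smooth strata. Since $\deg P\geqslant3$, the bundle $K_C(P)$ is very ample. Thus $\kappa(\xi)$ lies in the subspace $H^0(K_C(P-D))$, of dimension at most $g-1+\deg P-d$. If $\kappa(\xi)=0$, then $\mu$ and $\theta$ do not vary, and each $x_\alpha$ varies along the tangent line of the branch at $y_\alpha$. The rank is therefore at most $\dim X_J-d$.
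\end{proof}

We shall need the following open condition, which is automatic for $g=0$:
\begin{equation}\tag{$*$}
\text{no non-zero holomorphic $1$-form on $C$ vanishes at all of $y_1,\dots,y_g$.}
\end{equation}

\begin{lem}\label{lem orient}
The map $\ev$ is a local diffeomorphism at every immersed curve satisfying $(*)$. Let $\M'\subset\M_J$ be a connected open set on which $(*)$ holds and $\deg D\leqslant1$, and which contains an immersed curve. Then $\M'$ has an orientation for which the local degree of $\ev$ at each immersed curve is $\sigma$.
\end{lem}

\begin{proof}
By $(*)$, a section of $K_C(P)$ is determined by its residues and its values at the $y_\alpha$. So, wherever no $y_\alpha$ lies in $D$, the Jacobian of $\ev$ is a non-vanishing multiple of the determinant of $\kappa:H^0(\NN)\to H^0(K_C(P))$. This proves the first claim. It also defines the required orientation on the immersed locus, once $X_J$ is oriented. We must extend it across the curves with $\deg D=1$.

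For such a curve $D$ is a real point. Near it, write $d\log f=(\phi_1,\phi_2)\,dz$ in a basis for which $\phi_1$ has a simple zero. For nearby curves let $\rho$ be the value of $\phi_2$ at the zero of $\phi_1$. The non-immersed locus is $\{\rho=0\}$. It is a proper analytic subset of $\M'$, so $\rho\not\equiv0$. Hence, on the universal curve over the complex deformation space, the Koszul sequence
$$0\to\NN\xrightarrow{\ \kappa\ }K(P)\to\OO/(\phi_1,\phi_2)\to0$$
is exact. Push it forward to the base. As $H^1(\NN)=0$ on the fibres, $\kappa$ becomes a map between vector bundles of equal rank with cokernel $\OO/(\rho)$. So $\det\kappa$ is $\rho$ times a unit.

On the other hand, the zero of $\phi_1$ is the only preimage of $[0:1]$ under the Gauss map near $D$, and its local degree changes with the sign of $\rho$. So $\Rot$ changes by $2$, and $\sigma\cdot\operatorname{sign}\rho$ is locally constant. The orientation therefore extends, except perhaps where some $y_\alpha$ lies in $D$. That locus has codimension two, so the orientation extends there as well.
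\end{proof}

\subsection{Degenerations}

A node of a stable curve is a \emph{collision} if it cuts off a sphere carrying only $a_j$ and $\overline{a_j}$, for some $j\in J$.

\begin{lem}\label{lem degen}
Take a sequence as in Section \ref{sec trop}. Assume that $|\lambda(p)|$ is bounded below by a positive constant for $\lambda\in\LL_0$, and tends to infinity for $\lambda\in\LL_1$.
\begin{enumerate}
\item[(i)] One has $b_1(G)=b_1(\Gamma)=g$, and $E_0\to H_1(G,\RR)$ is onto. The set $\Fix$ is connected and contains all cycles of $\Gamma$.
\item[(ii)] No edge of $G$ has slope zero, and for each vertex $w$ every component of $G\setminus\{w\}$ contains an end. Flat vertices of $G$ are bivalent. The marked points lie on distinct bivalent vertices, and cutting $G$ at these vertices leaves a tree.
\item[(iii)] Either $J$ is exceptional and $\A\to0$, or $\ell_e=O(1+\|p\|)$ for every edge of $\Gamma$ that is not a collision.
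\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eq edge} and \eqref{eq moment}, $p$ stays at bounded distance from $\ev_G(E)$. By the choice of $\LL_1$, the map $x:E_0\to N_\RR^g$ is therefore onto.

For each $\alpha$, choose a half-edge $e_\alpha$ of non-zero slope whose vertex is joined to that of $y_\alpha$ by a possibly empty path of edges of slope zero. The flow through $e_\alpha$ is $\omega(u_{e_\alpha},x_\alpha)$. These flows give a surjective composition
$$E_0\to H_1(G,\RR)\to\RR^g.$$
As $b_1(G)\leqslant b_1(\Gamma)\leqslant g$, both Betti numbers equal $g$, the first arrow is onto, and the second is bijective.

It follows that $\tau$ acts trivially on $H_1(\Gamma,\RR)$. If $\gamma$ is a simple path between two fixed points, the anti-invariant cycle $\gamma-\tau\gamma$ vanishes, so $\gamma$ is fixed. Thus $\Fix$ is connected. It is non-empty because $\RR C$ is. Its Euler characteristic is $1-g$ by the Lefschetz formula, so it contains all cycles.

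(ii) Let $G'\subset G$ be a subgraph without ends that meets the rest of $G$ only at a vertex $w$. Write $w(e)$ for the vertex of a half-edge $e$, and fix a scalar product on $N_\RR$. Balancing gives $\sum\langle u_e,h_{w(e)}-h_w\rangle=0$, the sum being over the half-edges of $G'$. By \eqref{eq edge}, the contribution of an edge tends to $+\infty$ if its slope is non-zero, and vanishes otherwise. Hence
\begin{equation}\label{eq max}
\text{all slopes of such a subgraph $G'$ are zero.}
\end{equation}

Let $e$ be an edge of slope zero. It carries no flow, so it disconnects $G$ by (i). Suppose that both sides contain ends, and let $I$ be the set of ends on one side. Then $n_I=0$ and $2\mu_I=\pm\mu_e\to0$, which is excluded. So one side has no end, and by \eqref{eq max} it is a tree of edges of slope zero.

Lift a leaf of this tree to $\Gamma$. By stability the lift has at least three special points. At most one is a marked point, since $x:E_0\to N_\RR^g$ is onto. The midpoint of a reversed edge is isolated in $\Fix$, so there is at most one such edge, and none if some vertex is real. The only remaining possibility is a real vertex with one marked point and two exchanged edges. Then $g\geqslant1$ and this vertex is isolated in $\Fix$, against (i). So no edge has slope zero, and \eqref{eq max} gives the second claim.

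Let $w$ be flat. A flow coming from $E$ vanishes on all half-edges at $w$ or on none. If $w$ lies on a simple cycle, this cycle is such a flow by (i), so $w$ is bivalent. Otherwise each half-edge at $w$ cuts off a non-empty set $I$ of ends, and has slope $2n_I$ and moment $2\mu_I$. If there were at least three half-edges, then \eqref{eq moment}, whose error is now $o(1)$, would make a form of $\LL_0$ tend to zero. So $w$ is again bivalent.

If $y_\alpha$ were on a non-flat vertex, $x_\alpha$ would be determined by the flow. Together with the flows through the other $e_\beta$, this would give $g+1$ independent linear forms on $H_1(G,\RR)$, which is impossible. So the marked vertices are bivalent. They are distinct and cut $G$ into a tree, because $H_1(G,\RR)\to\RR^g$ is bijective.

(iii) The moments of the ends and of the $e_\alpha$ are $O(1+\|p\|)$. By Kirchhoff's law on the tree, so are all moments. By \eqref{eq moment}, so are the positions $h_w$ of the non-flat vertices. Such vertices exist, since $\Delta$ spans $N_\RR$. Their complement in $G$ consists of open chains of edges, along each of which the slope is constant. If a chain has a non-flat vertex at both extremities, \eqref{eq edge} bounds all its lengths as required. Any other chain runs from a non-flat vertex to infinity, and has no marked point.

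Suppose that some non-flat vertex is real. Then no edge is reversed. Let $w$ be a vertex on a chain running to infinity. By stability, $w$ is real and one of its two edges lifts to an exchanged pair. As $\Fix$ is connected, this is the outer edge, and nothing beyond it is real. So there is no further vertex on the chain, and the inner edge is a collision. This gives the second alternative.

Suppose that no non-flat vertex is real. Then $\Fix$ lies in one open chain, or is the midpoint of a reversed edge. It contains no cycle and at most one end, so $J$ is exceptional. Moreover $\A\to0$ by Lemma \ref{lem area}.
\end{proof}

For $\varepsilon,c>0$ let
$$U_{\varepsilon,c}=\{p\in\V:\ |\lambda(p)|>\varepsilon\text{ for }\lambda\in\LL_0,\quad|\lambda(p)|>c\text{ for }\lambda\in\LL_1\}.$$
Its connected components are convex, and stable under $p\mapsto tp$ for $t\geqslant1$.

\begin{prop}\label{prop proper}
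For every $\varepsilon>0$ there is a $c$ such that the following holds for all $J$.
\begin{enumerate}
\item Every curve with $p\in U_{\varepsilon,c}$ satisfies $(*)$.
\item Take a sequence in $\M_J$ along which $p$ converges in $U_{\varepsilon,c}$. If $J$ is exceptional, assume that $\A$ stays away from $0$. Then a subsequence converges to a curve of some type $J_0\subset J$, the points $a_j$ and $\overline{a_j}$ colliding for $j\in J\setminus J_0$. Both $\ev$ and $\A$ pass to the limit, and $\theta_j\to0$ in $\RR/\ZZ$ for $j\in J\setminus J_0$.
\end{enumerate}
\end{prop}

\begin{proof}
We first prove (1), and show that all nodes of the stable limit in (2) are collisions. For $g=0$ this follows from Lemma \ref{lem degen}(iii), since $p$ is bounded and every $\ell_e$ tends to infinity.

Let $g\geqslant1$. Fix an orbifold Riemannian metric on the moduli space of stable pointed curves. Let $\ell(C)$ be minus the logarithm of the distance from $C$ to the closed set of curves having a node that is not a collision. Along a convergent sequence, $\ell(C)$ is, up to $O(1)$, the largest $\ell_e$ over such nodes, and it is bounded if there is none. So it suffices to find $c$ such that $(*)$ and $\ell(C)\leqslant c(1+\|p\|)$ hold over $U_{\varepsilon,c}$.

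If there is no such $c$, take counterexamples for $c=1,2,\dots$. Lemma \ref{lem degen} applies to this sequence. By (iii), the inequality holds for large $c$, so $(*)$ fails. In the limit we get a non-zero stable differential, without poles at the punctures, which vanishes at all $y_\alpha$. By (i) all components are rational, so this differential is determined by its residues, which form a cycle of $\Gamma$. On the component of $y_\alpha$ it is a multiple of $dz/z$, hence zero. By (ii) the cycle is then zero, a contradiction.

It remains to describe the limit in (2). It consists of one main component $C_w$ and of collisions. The position $h_w$ is bounded, by \eqref{eq moment} and since $\Delta$ spans $N_\RR$. So $f$ converges on $C_w$ to a curve of type $J_0$. Near a collision, $\omega(v_j,\log f)$ is holomorphic on a fixed disc and has a branch that is real on the real axis. It converges by the maximum principle. Hence $\mu_j$ passes to the limit and $\theta_j\to0$. The areas converge by Lemma \ref{lem area}.
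\end{proof}

\subsection{The counts as degrees}\label{sec degrees}

Fix $\varepsilon$ and $c$ as in Proposition \ref{prop proper}, and a component $U$ of $U_{\varepsilon,c}$.

Suppose that $J$ is not exceptional. By Proposition \ref{prop proper}, $\ev$ maps the curves of index $k$ properly to the convex set $U\times(0,1)^J$. This set remains connected when $B_2$ is removed. In the preimage of the complement of $B_2$, discard the components that contain no immersed curve, and orient the others by Lemma \ref{lem orient}. The degree $R_{J,k}$ of the resulting proper map equals $R_k(\PP)$ for every generic $\PP$ over $U$.

If $J$ is exceptional, the same argument applies over each of the two convex sets
$$\Omega^\pm_{J,k}=U\times\{\theta\in(0,1)^J:\pm(k+\Theta)>0\}.$$
Put $L=\frac12\sum_Jl_j$. The set $\Omega^\pm_{J,k}$ is non-empty exactly when $\pm k>-L$, and we then get a degree $R^\pm_{J,k}$. For $J$ not exceptional we set $R^\pm_{J,k}=R_{J,k}$. By Lemma \ref{lem area}, all these numbers vanish for large $|k|$.

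\section{Proof of Theorems \ref{thm rational} and \ref{thm genus}}\label{sec proof}

\subsection{The totally real problem}

The following computation is a form of the real correspondence theorem \cite{M1,AB}, used as in \cite{M2}. We give a proof in order to fix the signs for arbitrary contact orders.

\begin{prop}\label{prop real}
One has $\sum_kR_{\emptyset,k}\,q^k=F_\emptyset$.
\end{prop}

\begin{proof}
Fix a general $p\in U$. We count the solutions over $tp$ for large $t$.

\emph{Limits of solutions.} Lemma \ref{lem degen} applies to any sequence of solutions with $t\to\infty$. The set $\Fix$ is connected and contains all ends, marked points and cycles. By stability it is the whole graph, so $\Gamma=G$. The slopes are even, because $f$ is positive on both real arcs of a neck.

The family $(h_w/t)$ converges to a point of $E$ lying over $p$. Since $p$ is general, $\ev_G$ is onto. It is also injective: $p$ determines the flow, the flow determines the non-flat vertices, and the other vertices are marked. Each $\lim\ell_e/t$ is thus a linear form in $p$. This form is non-zero by \eqref{eq edge}, so its value at the general point $p$ is positive.

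By (i) and the surjectivity of $\ev_G$, every flow satisfying Kirchhoff's law comes from $E$. The restrictions of such flows to the half-edges at a vertex $w$ therefore span a space of dimension at most $2$. By (ii), any two half-edges at $w$ lie on a common simple cycle or on a common simple path between two ends. So this dimension is the valence minus one, and the unmarked vertices are trivalent. We conclude that $-\lim(h_w/t)$, with slopes $u_e/2$, solves the tropical problem for $-p$, with all $m_w\neq0$.

\emph{Lifting.} Conversely, take such a tropical solution, with doubled slopes $u_e$ and with a vertex at each marked point. As $p$ is general, $\ev_G$ is onto, and the argument of (i) shows that the marked points cut the graph into a tree. So $\ev_G$ is bijective as above.

The associated stable curve has $m+3g-2$ components, each a sphere with three real special points. Choose a hemisphere of each. Glue by $zz'=-e^{-\ell_e}$, using real coordinates in which the chosen hemispheres are the upper half-planes. As the hemispheres and the large numbers $\ell_e$ vary, we obtain all nearby oriented real pointed curves.

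On the glued curve there is a unique $N_\CC$-valued form $\zeta$ with simple poles of residue $2n_i$ at the $a_i$ and with periods $2\pi\ii u_e$ around the necks. It is real, and analytic in the parameters $e^{-\ell_e}$. Along an arc of $S$ crossing a neck or turning around a puncture, the integral of $\operatorname{Im}\zeta$ is half a period, so it lies in $2\pi N$. These arcs cut $S$ into discs, so the same holds for all paths in $S$ with real endpoints. Take $h_0\in N_\RR$ and a real base point. By reflection, $f=\exp(h_0+\int\zeta)$ is a curve of type $\emptyset$ if and only if the periods of $\operatorname{Re}\zeta$ vanish on $g$ basic cycles of $S$.

By \eqref{eq neck}, these conditions and the condition $\ev(f)=tp$ read
$$A(h_0,\ell)+\Psi(e^{-\ell})=(0,tp).$$
Here $\Psi$ is analytic at $0$, and $A$ is the linear map of the corresponding tropical conditions. There are $m+4g-1$ unknowns and as many equations. Since $\ev_G$ is injective, $A$ is invertible, and all lengths of $A^{-1}(0,p)$ are positive. For $\ell_0$ large, $\Psi(e^{-\ell})$ is bounded and has arbitrarily small Lipschitz constant on the region where all $\ell_e>\ell_0$. By the contraction principle, this region contains exactly one solution for large $t$. The marked tropical curve has no automorphism, so different choices give different solutions. By the first step there are no others.

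\emph{Index and sign.} The limit of $\zeta$ vanishes nowhere as a stable differential. So the solutions are immersed, and $\Rot$ is the sum of the contributions of the components. The same holds for $k$, by Lemma \ref{lem area}. A marked component contributes zero to both, for either hemisphere. By Example \ref{ex line}, any other component contributes $\eta_wm_w/2$ to $k$ and $-\eta_w$ to $\Rot$, where $\eta_w=\pm1$ records the hemisphere. There are $r+2g-2$ such components, so $\sigma=\prod\eta_w$. The tropical curve thus contributes $2^g\prod_w(q^{m_w/2}-q^{-m_w/2})$.
\end{proof}

\subsection{The local problem: collision of a conjugate pair}

Fix $j\in J$ and put $J_0=J\setminus\{j\}$, so that $X_J=X_{J_0}\times\RR/\ZZ$. Near $\theta_j=0$, let $\vartheta$ be the small real lift of $\theta_j$. Choose $v'\in N$ with $\omega(v_j,v')=1$, and write
$$\log f=\phi\,v_j+\psi\,v',\qquad\psi=\omega(v_j,\log f).$$
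For a curve $f_0$ of type $J_0$, let $z$ be a real local coordinate centred at $a_j$ in which $S=\{\operatorname{Im}z>0\}$. Put $b=\frac{d\psi}{dz}(0)\in\RR$. The sign of $b$ does not depend on $z$.

\begin{lem}\label{lem collision}
Let $f_0$ be immersed and satisfy $(*)$.
\begin{enumerate}
\item Near $f_0$, the locus $\{b=0\}$ has positive codimension in $\M_{J_0}$.
\item If $b\neq0$, the curves of type $J$ near $f_0$ are immersed, and $\ev$ maps them bijectively onto the side $b\vartheta>0$ of a neighbourhood of $(\ev(f_0),0)$. Their sign is $\sigma(f_0)$ if $b<0$, and $-\sigma(f_0)$ if $b>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On all nearby curves choose $z$ so that $\phi=2l_j\log z$. A first order deformation $\xi$ then has $\kappa(\xi)=-2l_j\dot\psi\,dz/z$, where $\dot\psi$ is the variation of $\psi$. Since $\kappa$ is an isomorphism and $K_C(P)$ is very ample, the $1$-jet of $\dot\psi$ at $0$ is arbitrary. So $b$ is a submersion.

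(2) Let $z$ depend analytically on the pointed curve. In the divisor of $f$, replace $2a_j$ by the divisor $z^2+\delta=0$, with $\delta$ real and small. Take the branch of $\psi$ that is real on the real axis, and put
$$\mu_j=\tfrac{l_j}2\big(\psi(\ii\sqrt\delta)+\psi(-\ii\sqrt\delta)\big).$$
This is analytic in $\delta$. Since $H^1(\NN)=0$, the condition that the divisor be principal is cut out transversally at $\delta=0$. By Lemma \ref{lem orient} and the implicit function theorem, the resulting maps $f$ form a manifold on which $\delta$ and the evaluation in $X_{J_0}$ are coordinates. The curves of type $J$ near $f_0$ are those with $\delta>0$. For them
$$2\pi\vartheta=\operatorname{Im}\psi(\ii\sqrt\delta),$$
which is an odd analytic function of $\sqrt\delta$ with derivative close to $b$. This gives the bijection. The curves are immersed because $d\psi\neq0$ near $z=0$.

On a small real interval around $0$, the Gauss map is $[d\phi:d\psi]$. For $f_0$ it takes the value $[1:0]$ only at $z=0$. There $d\psi/d\phi\sim bz/2l_j$, so the local degree is $\operatorname{sign}b$. For $\delta>0$ the form $d\phi$ has no real pole, and the value $[1:0]$ is not taken. Outside the interval the two Gauss maps are close. Hence
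$$\Rot(f)=\Rot(f_0)-\operatorname{sign}b.$$
The number $r$ drops by one, so $\sigma(f)=(-1)^{(1+\operatorname{sign}b)/2}\,\sigma(f_0)$.
\end{proof}

\subsection{The global problem}

\begin{prop}\label{prop difference}
One has
$$R^\pm_{J,\,k-l_j/2}-R^\pm_{J,\,k+l_j/2}=R^\pm_{J_0,k}.$$
This holds for all $k$ if $J$ is not exceptional, and for $\pm k>-L+l_j/2$ if it is.
\end{prop}

\begin{proof}
Let $\Theta_0$ be the function $\Theta$ of $J_0$. Choose a generic $\PP_0\in U\times(0,1)^{J_0}$ such that all curves through $\PP_0$ have $b\neq0$, and such that $(\PP_0,0)\notin B_2$. This is possible by Lemmas \ref{lem collision}(1) and \ref{lem bad}. If $J$ is exceptional, the hypothesis on $k$ lets us also require $\pm(k+\Theta_0)>0$.

Let $O$ be a small ball around $(\PP_0,0)$ in $X_J$. Let $Y$ be the set of curves over $O$ with
$$\A=k+\Theta_0+l_j\vartheta.$$
It is open and closed in $\ev^{-1}(O)$ by Proposition \ref{prop index}. For $\vartheta<0$ we have $\theta_j=1+\vartheta$, and $Y$ consists of the curves of index $k-l_j/2$. For $\vartheta>0$ it consists of the curves of index $k+l_j/2$. If $J$ is exceptional, $\pm\A$ is positive and stays away from $0$ on $Y$. In all cases, the left-hand side of the formula is the signed count in $Y$ over $\vartheta<0$ minus the one over $\vartheta>0$.

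By Proposition \ref{prop proper}, a sequence of $Y$ whose evaluation converges in $O$ accumulates either in $Y$ or at a curve of type $J_0$ and index $k$. Finitely many such curves $f_0$ pass through $\PP_0$. So, for $O$ small enough, $Y$ is the disjoint union of the sheets given by Lemma \ref{lem collision}(2), one for each $f_0$, and of an open and closed part that is proper over $O$.

By Lemma \ref{lem orient} the proper part has a degree, so it contributes equally on both sides. The sheet of $f_0$ contributes either $\sigma(f_0)$ over $\vartheta<0$, or $-\sigma(f_0)$ over $\vartheta>0$. In both cases it adds $\sigma(f_0)$ to the difference.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm rational} and \ref{thm genus}]
Given $\mu$, choose $\varepsilon>0$ smaller than $|\lambda(\mu)|$ for all $\lambda\in\LL_0$, and take $c$ from Proposition \ref{prop proper}. If $g=0$, or if $x$ is far enough from $\mathcal H$, then $(\mu,x)$ lies in a component $U$ of $U_{\varepsilon,c}$. It remains to compute the degrees of Section \ref{sec degrees}. We use induction on $|J|$, starting from Proposition \ref{prop real}.

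If $J$ is not exceptional, neither is $J_0$, and Proposition \ref{prop difference} says that
$$(q^{l_j/2}-q^{-l_j/2})\sum_kR_{J,k}\,q^k=\sum_kR_{J_0,k}\,q^k=F_{J_0}.$$
So $\sum_kR_{J,k}\,q^k=F_J$.

Let $J$ be exceptional and $\pm k>-L$. Apply Proposition \ref{prop difference} to the indices $k\pm(\nu+\frac12)l_j$ for $\nu\geqslant0$, and add up. The degrees vanish for large indices, so
$$R^\pm_{J,k}=\pm\sum_{\nu\geqslant0}R^\pm_{J_0,\,k\pm(\nu+1/2)l_j}=\pm\sum_{\nu\geqslant0}F^\pm_{J_0,\,k\pm(\nu+1/2)l_j}.$$
This equals $F^\pm_{J,k}$, because the two expansions of $(q^{l_j/2}-q^{-l_j/2})^{-1}$ are $\pm\sum_{\nu\geqslant0}q^{\mp(\nu+1/2)l_j}$.
\end{proof}

\subsection{Consequences and sharpness}

Let $P_\Delta$ be the polygon of $\Delta$, with its boundary divided into $m$ segments dual to the $n_i$. Triangulate it using exactly the $m$ endpoints as vertices. The dual tree has all $m_w\neq0$, so it solves the tropical problem for an open set of moments. Therefore $\Nt_{0,\Delta}(1)>0$. If all $n_i$ are primitive, Pick's formula shows that the multiplicity of this tree has degree equal to the number of interior lattice points of $P_\Delta$.

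\begin{coro}\label{cor invariance}
For $g=0$, the count $R(\PP)$ is independent of the generic configuration if and only if $r\geqslant2$.
\end{coro}

\begin{proof}
Let $r\leqslant1$ and suppose that the count is invariant. As $\Theta$ ranges over $(-L,L)$, the difference $d_k=F^+_{J,k}-F^-_{J,k}$ vanishes for $|k|<L$.

The polynomial $Q=(q-1)^{-1}\prod_J(q^{l_j}-1)$ has degree $2L-1$ and non-zero constant term. Since $m\geqslant3$, the product $QF_J$ is a Laurent polynomial in $q^{1/2}$. Thus $Q\sum d_kq^k=0$, which is a linear recurrence of order $2L-1$ on each class of $\frac12\ZZ$ modulo $1$. Each class has at least $2L-1$ consecutive elements in $(-L,L)$. So all $d_k$ vanish, and $F_J$ is a Laurent polynomial. But $F_J$ has a pole of order $2-r$ at $q=1$, a contradiction.
\end{proof}

\begin{coro}\label{cor primitive}
Let $g=0$, let all $n_i$ be primitive, and write $\Nt_{0,\Delta}=\sum_{e\in\ZZ}N_eq^e$. If $r=2$, then $R(\PP)=\Nt_{0,\Delta}$. If $r=0$, then for $k\in\ZZ$
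$$R_k(\PP)=\begin{cases}\sum_{e>k}(e-k)N_e&\text{if }k+\Theta>0,\\ \sum_{e<k}(k-e)N_e&\text{if }k+\Theta<0.\end{cases}$$
Consequently, $m$ generic conjugate pairs of boundary points, one for each $n_i$ and subject to the Menelaus condition, lie on at least
$$2^{m-1}\sum_{e>0}e^2N_e$$
real rational curves with Newton polygon $2P_\Delta$ and real branch in the positive quadrant. This bound is positive if $P_\Delta$ has an interior lattice point.
\end{coro}

\begin{proof}
The formulas follow from $F_J=(\qd)^{r-2}\Nt_{0,\Delta}$. For $r=0$, since $N_e=N_{-e}\geqslant0$, they give $R_k\geqslant\sum_{e>|k|}(e-|k|)N_e$. Summing over $k$ gives $\sum_{e>0}e^2N_e$. There are $2^m$ ways to choose the points lying in $S$, and each curve has two orientations. The parametrizations are birational, as they send the punctures transversally to distinct boundary points.
\end{proof}

\begin{prop}\label{prop counter}
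The condition on $x$ in Theorem \ref{thm genus} cannot be omitted.
\end{prop}

\begin{proof}
Take $g=1$, $J=\emptyset$, $\Delta=((2,-1),(-1,2),(-1,-1))$ and $\mu=0$. Here $\LL_0$ is empty, and the choice $\mu=0$ is only a normalization by a translation. All coefficients of $F_\emptyset$ are even. We show that $R_{3/2}=\pm1$ for generic $x$ near $0$. The half $S$ is an annulus.

Suppose that one boundary circle carries a single puncture, say $a_1$. The function $\frac1{2\pi}\omega(n_1,\arg f)$ is then single-valued, bounded and harmonic on $S$. After adding an integer, it equals an integer $\nu$ on that circle, and takes the values $0$ and $3$ on the two arcs of the other one. Its harmonic conjugate is single-valued, so its means over the two circles agree. Hence $0<\nu<3$. Stokes' formula gives $k=\pm(\frac32-\nu)=\pm\frac12$.

Suppose that all punctures are on one circle. Then $\log f$ is single-valued on $S$, and $\frac1{2\pi}\arg f$ bounds a triangle with sides $n_1,n_2,n_3$. So $k=\pm\frac32$, according to the orientation. By reflection, $f$ has four real square roots on $C$. Since $\mu=0$, exactly one of them parametrizes a curve
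$$X+Y+\frac1{XY}=\beta.$$
This curve is separating of genus one if and only if $\beta>3$. The point condition says that it passes through one of the four real points $(X,Y)$ with $\Log(X,Y)=x/2$. For small $x\neq0$, the positive point gives $\beta>3$, and the other three give $\beta$ close to $-1$. So there is exactly one oriented solution of index $\frac32$.
\end{proof}

\end{document}
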